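\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Fock}{\mathfrak{F}^-}
\newcommand{\idty}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of many-body fermion dynamics]{A short proof of the Lieb-Robinson bound and the infinite-volume dynamics for UV-regularized fermions in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

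\begin{abstract}
Gebert, Nachtergaele, Reschke, and Sims proved a Lieb-Robinson bound for fermions in $\R^d$ with a smeared pair interaction, and used it to construct a strongly continuous infinite-volume dynamics on the CAR algebra. We obtain both results, under the same assumptions, from one elementary stability estimate for the equation of motion of the field. We also give a short proof of the one-particle bound on which they rest. Both propagation bounds come out with a better dependence on time.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Our aim in this paper is to give a short and self-contained proof of the main results of Gebert, Nachtergaele, Reschke, and Sims \cite{GNRS} on interacting fermions in $\R^d$, $d\geq1$. Their model has the formal Hamiltonian
\begin{equation}\label{formalH}
H^\sigma_\Lambda=\d\Gamma(-\Delta+V)+\frac12\int_\Lambda\int_\Lambda \d x\,\d y\,W(x-y)\,a^*(\varphi_x)a^*(\varphi_y)a(\varphi_y)a(\varphi_x).
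\end{equation}
Here $\varphi_x$ is a Gaussian of fixed width $\sigma>0$ centered at $x$, the pair potential $W$ decays exponentially, and $V$ is the Fourier transform of a compactly supported measure. They showed that the Heisenberg dynamics $\tau^\Lambda_t$ satisfies a bound of Lieb-Robinson type \cite{LR}, uniformly in $\Lambda$, and that it converges as $\Lambda\uparrow\R^d$.

Some regularization is needed for such a result. For a large class of unsmeared pair potentials, Siebert has shown that the dynamics is not strongly continuous and does not preserve the CAR algebra \cite{Siebert}. A different regularization was used earlier by Narnhofer and Thirring \cite{NT}, and Bachmann and De Nittis treat interactions defined through a localized frame \cite{BDN}. In one dimension, a Lieb-Robinson bound without cut-off, for suitable initial states, was recently proved in \cite{LLS}. The work closest to \cite{GNRS} is that of Hinrichs, Lemm, and Siebert \cite{HLS}. They allow more general $V$ and $W$ in \eqref{formalH} and find an almost linear one-particle light cone, with polynomial in place of exponential decay. Their many-body argument adapts the iteration in \cite{GNRS}, and they take the thermodynamic limit in the same way.

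We prove the following three statements. Precise versions are in Section \ref{sec:results}.

\medskip\noindent
\textbf{One-particle bound.} {\em There are $C_0,\kappa>0$ such that}
\[
\big|\big(e^{-it(-\Delta+V)}\varphi_y\big)(x)\big|\leq C_0\,e^{\kappa|t|}\,e^{-|x-y|/(1+|t|)}.
\]

\noindent
\textbf{Many-body bound.} {\em Let $\tau^\emptyset_t$ be the dynamics without interaction, and let $a^\#$ stand for $a$ or $a^*$. There are $\lambda,c>0$, independent of $\Lambda$, such that}
\[
\big\|\{\tau^\Lambda_t(a(f))-\tau^\emptyset_t(a(f)),a^\#(g)\}\big\|
\leq 2\|f\|_1\|g\|_1\,(e^{\lambda|t|}-1)\,e^{-c\dist(\supp f,\supp g)/(1+|t|)}.
\]

\noindent
\textbf{Thermodynamic limit.} {\em As $\Lambda\uparrow\R^d$, the dynamics $\tau_t^\Lambda$ converges to a strongly continuous group of automorphisms of the CAR algebra.}

\medskip
In \cite{GNRS} the decay length is of order $1+t^2$, and the exponent corresponding to $\lambda|t|$ is a polynomial of degree $6d+1$. The proof there has three stages. First, each term of the one-particle Dyson series is evaluated as a Gaussian integral, and the series is split at an order that depends on $x$ and $t$. Next, an inequality for a sum of two anticommutators is iterated to all orders. This calls for a remainder estimate and for pointwise bounds on $n$-fold convolutions, which are obtained from Bessel functions. Finally, the resulting bound is inserted into a second perturbation formula to compare different volumes.

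We replace the last two stages by a single comparison. The operators $\tau^\Lambda_t(a(\varphi_x))$ solve an integral equation with a cubic nonlinearity. Their norms are constant, so the nonlinearity is Lipschitz, and the distance between two solutions can be estimated in one step in a weighted supremum norm. Comparing the solutions for two volumes gives the thermodynamic limit, without use of the Lieb-Robinson bound. The Lieb-Robinson bound is the same comparison applied to a solution and its reflection by the unitary $a(g)+a^*(g)$, $\|g\|_2=1$, because the distance between these two is exactly the norm of an anticommutator. For the first stage, we observe that in the interaction picture the potential preserves exponential envelopes up to a constant factor. The Dyson series is then dominated by an exponential series, and none of its terms has to be evaluated.

The Dyson expansion with $V$ in Fourier representation and the computation in Lemma \ref{lem:eom} are taken from \cite{GNRS}, and we derive them again. Several other ingredients have precedents. Direct estimates on the equations of motion are the usual route to existence and propagation results for classical infinite systems \cite{LLL,MPPT}. Exponential weights in time are due to Bielecki \cite{Bielecki}. Exponential weights in space are familiar from the Combes-Thomas method \cite{CT}, which was applied to Lieb-Robinson bounds for spin systems in \cite{BLPS}. An odd self-adjoint unitary is used in \cite[Appendix B]{BO} to extend lattice Lieb-Robinson bounds from even to odd observables. The representation of the interaction-picture potential by translations is standard in the theory of dispersive estimates \cite{JSS}, and De Nittis combines plane waves with exponential weights for perturbed Landau Hamiltonians \cite{DN}. Our proofs do not rely on results from any of these papers.

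\section{Model and main results}\label{sec:results}

The setting is that of \cite{GNRS}, and our three theorems carry the same numbers as their counterparts there. Let $H_0=-\Delta$ and $H_1=H_0+V$ on $L^2(\R^d)$, with $V$ real and bounded. The annihilation operators $a(f)$ on the antisymmetric Fock space $\Fock$ are antilinear in $f\in L^2(\R^d)$ and satisfy
\begin{equation}\label{CAR}
\{a(f),a(g)\}=0,\qquad \{a(f),a^*(g)\}=\langle f,g\rangle\idty,\qquad \|a(f)\|=\|f\|_2 ;
\end{equation}
see \cite[Section 5.2]{BR}. The CAR algebra $\A$ is the $C^*$-subalgebra of $\cB(\Fock)$ that they generate. Fix $\sigma>0$ and put
\[
\varphi_x(y)=\frac{1}{(2\pi\sigma^2)^{d/2}}\,e^{-\frac{|y-x|^2}{2\sigma^2}},\qquad a_x=a(\varphi_x),\qquad C_\sigma=\|a_x\|^2=(4\pi\sigma^2)^{-d/2}.
\]

\begin{assumption}[On $W$]\label{ass:W}
The function $W:\R^d\to\R$ is measurable, and there are $c_W,\alpha>0$ such that $W(-x)=W(x)$ and $|W(x)|\leq c_We^{-\alpha|x|}$ for almost every $x$.
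\end{assumption}

Throughout, volumes $\Lambda\subset\R^d$ are bounded and measurable. With $W_\Lambda(x,y)=\chi_\Lambda(x)\chi_\Lambda(y)W(x-y)$, the Hamiltonian is
\[
H^\sigma_\Lambda=\d\Gamma(H_1)+W^\sigma_\Lambda,\qquad
W^\sigma_\Lambda=\frac12\int_{\R^d}\int_{\R^d}\d x\,\d y\,W_\Lambda(x,y)\,a_x^*a_y^*a_ya_x .
\]
Since $x\mapsto a_x$ is norm continuous, this is a Bochner integral, and it defines a self-adjoint element of $\A$. We write $\tau^\Lambda_t(A)=e^{itH^\sigma_\Lambda}Ae^{-itH^\sigma_\Lambda}$. The free dynamics acts by
\begin{equation}\label{free}
\tau^\emptyset_t(a(f))=a(f_t),\qquad f_t=e^{itH_1}f.
\end{equation}
It therefore preserves $\A$ and is strongly continuous, that is, $t\mapsto\tau_t^\emptyset(A)$ is norm continuous for each $A\in\A$. (In \cite{GNRS}, $f_t$ is written with the opposite sign of $t$. This has no effect on the three theorems.)

\subsection{The one-particle bound}

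\begin{assumption}[On $V$]\label{ass:V}
There are $C_\mu,M>0$ and a real, even, signed Borel measure $\mu$, supported in $\{|k|\leq M\}$ and with $|\mu|(\R^d)\leq C_\mu$, such that
\[
V(x)=\int_{\R^d}\d\mu(k)\,e^{-ik\cdot x}.
\]
\end{assumption}

\begin{theorem}[Propagation of Gaussians]\label{thm:one}
Let $V$ satisfy Assumption \ref{ass:V}. For all $t\in\R$ and $y\in\R^d$, and almost every $x\in\R^d$,
\begin{equation}\label{onebound}
\big|\big(e^{-itH_1}\varphi_y\big)(x)\big|\leq K_t(x-y),\qquad K_t(x):=C_0\,e^{\kappa|t|}\,e^{-\frac{|x|}{1+|t|}},
\end{equation}
where $C_0=(2\pi\sigma^2)^{-d/2}e^{\sigma^2/2+2/\sigma^2}$ and $\kappa=C_\mu e^{2M}$. Consequently, for all $f\in L^2(\R^d)$ and $x\in\R^d$,
\begin{equation}\label{overlap}
|\langle e^{\pm itH_1}f,\varphi_x\rangle|\leq (K_t*|f|)(x).
\end{equation}
\end{theorem}

\begin{remark}
Since $|t|\leq1+|t|\ln|t|$ and $1+|t|\leq2(1+t^2)$, we have
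\[
K_t(x)\leq C_1e^{C_2|t|\ln|t|}e^{-\frac{C_3}{1+t^2}|x|}\qquad\text{with } C_1=C_0e^\kappa,\ C_2=\kappa,\ C_3=\tfrac12 .
\]
Thus \eqref{overlap} implies \cite[Theorem 2.3]{GNRS}.
\end{remark}

\subsection{The many-body bound and the infinite system}

The quantity estimated in \cite{GNRS} is
\[
F^\Lambda_t(f,g)=\big\|\{\tau^\Lambda_t(a(f)),a^*(g)\}-\{\tau^\emptyset_t(a(f)),a^*(g)\}\big\|+\big\|\{\tau^\Lambda_t(a(f)),a(g)\}\big\| .
\]
Our decay rate is
\begin{equation}\label{rate}
r_t=\frac12\min\Big\{\alpha,\frac1{1+|t|}\Big\}.
\end{equation}

\begin{theorem}[Lieb-Robinson bound]\label{thm:LR}
Let Assumptions \ref{ass:W} and \ref{ass:V} hold. There is a constant $\lambda>0$, given in \eqref{constants} and depending only on $d,\sigma,V$, and $W$, such that
\begin{equation}\label{LRbound}
F^\Lambda_t(f,g)\leq 2\,(e^{\lambda|t|}-1)\int_{\R^d}\int_{\R^d}\d x\,\d y\,e^{-r_t|x-y|}\,|f(x)|\,|g(y)|
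\end{equation}
for all bounded measurable $\Lambda$, all $t\in\R$, and all $f,g\in L^2(\R^d)$.
\end{theorem}

\begin{remark}
The bound in \cite[Theorem 2.5]{GNRS} has the prefactor $D(t)(e^{P_3(t)}-1)$ and the rate $c_t/4$, where $D(t)\sim e^{c|t||\ln|t||}$, $P_3$ is a polynomial of degree $6d+1$ in $|t|$, and $c_t\sim(1+t^2)^{-1}$. It follows from \eqref{LRbound} whenever $D(t)\geq2$, $P_3(t)\geq\lambda|t|$, and $c_t\leq4r_t$. For instance, one may take
\[
D(t)=2e^{|t||\ln|t||},\qquad P_3(t)=\lambda|t|(1+t^2)^{3d},\qquad c_t=\frac{\min\{\alpha,1\}}{1+t^2}.
\]
The functions written out in \cite[Lemmas 4.3 and 4.4]{GNRS} also satisfy these three inequalities, once the unspecified constant $C_1$ in them is taken large enough.
\end{remark}

\begin{theorem}[Thermodynamic limit]\label{thm:TL}
Let Assumptions \ref{ass:W} and \ref{ass:V} hold. Then $\A$ carries a strongly continuous group of $*$-automorphisms $\{\tau_t\}_{t\in\R}$ with the following property. For every increasing sequence $(\Lambda_n)$ of bounded measurable sets with union $\R^d$, every $A\in\A$, and every $T>0$,
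\[
\lim_{n\to\infty}\ \sup_{|t|\leq T}\big\|\tau^{\Lambda_n}_t(A)-\tau_t(A)\big\|=0 .
\]
In particular, this holds for $A=a(f)$ with any $f\in L^2(\R^d)$.
\end{theorem}

\section{Propagation of Gaussians. Proof of Theorem \ref{thm:one}}\label{sec:one}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Fix $t$ and $y$. Set $b=1/(1+|t|)$ and $G(x)=e^{-b|x-y|}$. Free evolution changes the variance of $\varphi_y$ from $\sigma^2$ to $\sigma^2+2it$. Hence, with $\ell^2=\sigma^2+4t^2/\sigma^2$,
\begin{equation}\label{freeGauss}
\big|\big(e^{-itH_0}\varphi_y\big)(x)\big|=\frac{e^{-|x-y|^2/(2\ell^2)}}{(2\pi\sigma\ell)^{d/2}}
\leq\frac{e^{b^2\ell^2/2}}{(2\pi\sigma^2)^{d/2}}\,G(x)\leq C_0\,G(x).
\end{equation}
Here we completed the square and then used $b\leq1$ and $b|t|\leq1$.

Let $V_s=e^{-isH_0}Ve^{isH_0}$. With $p=-i\nabla$ we have $e^{-is|p|^2}e^{-ik\cdot x}=e^{-ik\cdot x}e^{-is|p-k|^2}$, and so
\[
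(V_s\psi)(x)=\int_{\R^d}\d\mu(k)\,e^{-ik\cdot x-is|k|^2}\,\psi(x+2sk).
\]
If $|s|\leq|t|$ and $|k|\leq M$, then $G(x+2sk)\leq e^{2M}G(x)$. Therefore, for $|s|\leq|t|$,
\begin{equation}\label{envelope}
|\psi|\leq G\ \text{ a.e.}\qquad\Longrightarrow\qquad|V_s\psi|\leq\kappa G\ \text{ a.e.}
\end{equation}

Since $V$ is bounded, the Dyson series
\[
e^{-itH_1}\varphi_y=\sum_{n=0}^\infty(-i)^n\int_0^t\d s_n\cdots\int_0^{s_2}\d s_1\,V_{s_1}\cdots V_{s_n}\,e^{-itH_0}\varphi_y
\]
converges in $L^2(\R^d)$. Pointwise bounds pass through these integrals and this sum, because the set $\{\psi:|\psi|\leq G\text{ a.e.}\}$ is closed and convex in $L^2(\R^d)$. By \eqref{freeGauss} and \eqref{envelope}, the modulus of the $n$-th term is at most $C_0G\,(\kappa|t|)^n/n!$. Summing over $n$ gives \eqref{onebound}. The bound \eqref{overlap} follows by moving the propagator onto $\varphi_x$, since $K_t(x)$ is even in both $t$ and $x$.
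\end{proof}

\section{Stability of the many-body dynamics. Proof of Theorem \ref{thm:LR}}\label{sec:many}

In Section \ref{sec:eom} we write down the equation of motion. In Section \ref{sec:compare} we compare two of its solutions, which is the only many-body estimate in the paper. Theorem \ref{thm:LR} is read off in Section \ref{sec:reflect}.

\subsection{The Equation of Motion}\label{sec:eom}

Define
\begin{equation}\label{defRJ}
R^\Lambda_t(f)=\tau^\Lambda_t(a(f))-a(f_t)\qquad\text{and}\qquad
J^\Lambda_x=\int_{\R^d}\d y\,W_\Lambda(x,y)\,a_y^*a_ya_x .
\end{equation}

\begin{lemma}\label{lem:eom}
The maps $\tau^\Lambda_t$ form a strongly continuous group of $*$-automorphisms of $\A$. For all $f\in L^2(\R^d)$ and $t\in\R$,
\begin{equation}\label{eom}
R^\Lambda_t(f)=-i\int_0^t\d s\int_{\R^d}\d x\,\langle f_{t-s},\varphi_x\rangle\,\tau^\Lambda_s(J^\Lambda_x).
\end{equation}
\end{lemma}

\begin{proof}
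We recall the usual argument for bounded perturbations; cf.\ \cite[Section 5.4.1]{BR}. The unitary $U_t=e^{itH^\sigma_\Lambda}e^{-it\d\Gamma(H_1)}$ solves $U_t'=iU_t\tau^\emptyset_t(W^\sigma_\Lambda)$ with $U_0=\idty$. Its Dyson series shows that $U_t$ lies in $\A$ and is differentiable in norm. Since $\tau^\Lambda_t(A)=U_t\tau^\emptyset_t(A)U_t^*$, the first claim follows. Integrating the derivative of $s\mapsto U_s\,a(f_t)\,U_s^*$ gives
\[
R^\Lambda_t(f)=i\int_0^t\d s\,\tau^\Lambda_s\big([W^\sigma_\Lambda,a(f_{t-s})]\big).
\]
By \eqref{CAR}, for $h\in L^2(\R^d)$,
\[
[a_x^*a_y^*a_ya_x,a(h)]=-\langle h,\varphi_x\rangle\,a_y^*a_ya_x-\langle h,\varphi_y\rangle\,a_x^*a_xa_y .
\]
As $W_\Lambda$ is symmetric, this yields $[W^\sigma_\Lambda,a(h)]=-\int\d x\,\langle h,\varphi_x\rangle J^\Lambda_x$, and \eqref{eom} follows.
\end{proof}

\subsection{Comparing Two Solutions}\label{sec:compare}

We use the constants
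\begin{equation}\label{constants}
\begin{gathered}
C=C_0\int_{\R^d}\d z\,e^{-|z|/2},\qquad L=3C_\sigma\int_{\R^d}\d z\,|W(z)|\,e^{\alpha|z|/2},\\
\gamma=\kappa+d,\qquad \lambda=\gamma+C(1+2CL).
\end{gathered}
\end{equation}
Note that $C\geq C_0$. In the next statement, $\rho$ bounds both the difference between two sets of initial data and the difference between two nonlinearities.

\begin{proposition}\label{prop:stab}
Let Assumptions \ref{ass:W} and \ref{ass:V} hold. Let $\Lambda,\Lambda'$ be two volumes, let $\theta$ be a $*$-automorphism of $\cB(\Fock)$, and let $\rho\geq0$ belong to $L^2(\R^d)$ or to $L^\infty(\R^d)$. Suppose that
\begin{equation}\label{hyp}
\|a(h)-\theta(a(h))\|\leq\|h\rho\|_1\qquad\text{and}\qquad\|J^\Lambda_x-J^{\Lambda'}_x\|\leq\rho(x)
\end{equation}
for all $h\in L^2(\R^d)$ and $x\in\R^d$. Then, for all $t\in\R$ and $f\in L^1(\R^d)\cap L^2(\R^d)$,
\begin{equation}\label{stab}
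\big\|R^\Lambda_t(f)-\theta\big(R^{\Lambda'}_t(f)\big)\big\|\leq(e^{\lambda|t|}-1)\int_{\R^d}\int_{\R^d}\d x\,\d y\,e^{-r_t|x-y|}\,|f(x)|\,\rho(y).
\end{equation}
\end{proposition}

\begin{proof}
Fix $T\geq0$ and $\epsilon>0$, put $r=r_T$, and define the bounded weight
\[
w(x)=\epsilon+\int_{\R^d}\d y\,e^{-r|x-y|}\rho(y).
\]
By the triangle inequality,
\begin{equation}\label{slow}
w(y)\leq e^{r|x-y|}\,w(x).
\end{equation}
For $|s|\leq T$, the choice \eqref{rate} gives $K_s(z)e^{r|z|}\leq C_0e^{\kappa|s|}e^{-|z|/(2+2|s|)}$. Both the supremum and the integral of this function are at most $Ce^{\kappa|s|}(1+|s|)^d\leq Ce^{\gamma|s|}$. The bound on the supremum gives the first of the following inequalities, and the bound on the integral, with \eqref{slow}, gives the second:
\begin{equation}\label{conv}
K_s*\rho\leq Ce^{\gamma|s|}\,w,\qquad K_s*w\leq Ce^{\gamma|s|}\,w\qquad(|s|\leq T).
\end{equation}

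We measure the distance between the two solutions by
\[
u_s(x)=\big\|\tau^\Lambda_s(a_x)-\theta\big(\tau^{\Lambda'}_s(a_x)\big)\big\|,\qquad
m=\sup_{|s|\leq T,\ x\in\R^d}\frac{u_s(x)}{e^{\lambda|s|}\,w(x)} .
\]
The number $m$ is finite, since $u_s\leq2\sqrt{C_\sigma}$ and $w\geq\epsilon$. Both $\tau^\Lambda_s$ and $\theta\circ\tau^{\Lambda'}_s$ are isometric $*$-homomorphisms. We replace $J_x^{\Lambda'}$ by $J_x^\Lambda$ using \eqref{hyp}, and then change the three factors of $a_y^*a_ya_x$ one at a time. For $|s|\leq T$ this gives
\begin{align}
\big\|\tau^\Lambda_s(J^\Lambda_x)-\theta\big(\tau^{\Lambda'}_s(J^{\Lambda'}_x)\big)\big\|
&\leq\rho(x)+C_\sigma\int_{\R^d}\d y\,|W(x-y)|\,\big(2u_s(y)+u_s(x)\big)\notag\\
&\leq\rho(x)+Lm\,e^{\lambda|s|}\,w(x),\label{lip}
\end{align}
where the last step uses \eqref{slow} and $r\leq\alpha/2$.

Now apply $\theta$ to \eqref{eom} for $\Lambda'$, and subtract the result from \eqref{eom} for $\Lambda$. By \eqref{overlap}, \eqref{lip}, and \eqref{conv}, we find for $|t|\leq T$ that
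\begin{align}
\big\|R^\Lambda_t(f)-\theta\big(R^{\Lambda'}_t(f)\big)\big\|
&\leq\int_0^{|t|}\d s\int_{\R^d}\d z\,|f(z)|\,\Big(K_{|t|-s}*\big(\rho+Lm\,e^{\lambda s}w\big)\Big)(z)\notag\\
&\leq C(1+Lm)\,\|fw\|_1\int_0^{|t|}\d s\,e^{\gamma(|t|-s)+\lambda s}\notag\\
&\leq q\,(e^{\lambda|t|}-1)\,\|fw\|_1,\label{main}
\end{align}
where
\[
q=\frac{C(1+Lm)}{\lambda-\gamma}=\frac{1+Lm}{1+2CL}.
\]

It remains to show that $q\leq1$. We apply \eqref{main} to $f=\varphi_x$. Since $\varphi_0\leq K_0$, we have $\|\varphi_xw\|_1\leq Cw(x)$ by \eqref{conv}. The free term $a(e^{itH_1}\varphi_x)$ contributes at most $(K_t*\rho)(x)$ to $u_t(x)$, by \eqref{hyp} and \eqref{onebound}. Hence, for $|t|\leq T$,
\[
u_t(x)\leq(K_t*\rho)(x)+qC\,e^{\lambda|t|}w(x)\leq C(1+q)\,e^{\lambda|t|}\,w(x).
\]
This says that $m\leq C(1+q)$. Therefore
\[
(1+2CL)\,q=1+Lm\leq1+CL+CLq,
\]
and $q\leq1$ because $q$ is finite. Taking $T=|t|$ and letting $\epsilon\downarrow0$ in \eqref{main} proves \eqref{stab}.
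\end{proof}

\subsection{Reflecting a Solution}\label{sec:reflect}

\begin{proof}[Proof of Theorem \ref{thm:LR}]
Both sides of \eqref{LRbound} are homogeneous in $g$. They are also continuous in $f\in L^2(\R^d)$, the right side by Young's inequality. So we may assume that $\|g\|_2=1$ and $f\in L^1(\R^d)\cap L^2(\R^d)$.

For $\zeta\in\{1,i\}$ let $B_\zeta=\zeta a(g)+\bar\zeta a^*(g)$, which is a self-adjoint unitary by \eqref{CAR}. Let $\Pi=(-1)^N$, where $N$ is the number operator, and let $\theta$ be conjugation by the unitary $B_\zeta\Pi$. If $A$ is odd, meaning that $\Pi A\Pi=-A$, then $\theta(A)=-B_\zeta AB_\zeta$, and so
\begin{equation}\label{reflect}
\|A-\theta(A)\|=\|(AB_\zeta+B_\zeta A)B_\zeta\|=\|\{A,B_\zeta\}\| .
\end{equation}
In particular $\|a(h)-\theta(a(h))\|=|\langle h,g\rangle|$. Thus \eqref{hyp} holds with $\Lambda'=\Lambda$ and $\rho=|g|$.

The operator $R=R^\Lambda_t(f)$ is odd, because $H^\sigma_\Lambda$ conserves the particle number. By \eqref{reflect} and Proposition \ref{prop:stab}, $\|\{R,B_\zeta\}\|$ is at most the right side of \eqref{stab} with $\rho=|g|$. Finally, $\{a(f_t),a(g)\}=0$, $2a^*(g)=B_1+iB_i$, and $2a(g)=B_1-iB_i$. Hence
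\[
F^\Lambda_t(f,g)=\|\{R,a^*(g)\}\|+\|\{R,a(g)\}\|\leq\|\{R,B_1\}\|+\|\{R,B_i\}\|,
\]
which gives \eqref{LRbound}.
\end{proof}

\section{The thermodynamic limit. Proof of Theorem \ref{thm:TL}}\label{sec:TL}

This time we apply Proposition \ref{prop:stab} to two different volumes, with $\theta$ equal to the identity.

\begin{proof}[Proof of Theorem \ref{thm:TL}]
Let $(\Lambda_n)$ be any sequence of volumes, increasing or not, such that $\chi_{\Lambda_n}\to1$ pointwise. Set
\[
\rho_n(x)=C_\sigma^{3/2}\int_{\R^d}\d y\,\big|W(x-y)-W_{\Lambda_n}(x,y)\big| .
\]
These functions are bounded by $C_\sigma^{3/2}\|W\|_1$ and tend to $0$ pointwise, by dominated convergence. By \eqref{defRJ}, $\|J^{\Lambda_n}_x-J^{\Lambda_{n'}}_x\|\leq\rho_n(x)+\rho_{n'}(x)$. For $f\in L^1(\R^d)\cap L^2(\R^d)$, Proposition \ref{prop:stab} therefore gives
\[
\sup_{|t|\leq T}\big\|\tau^{\Lambda_n}_t(a(f))-\tau^{\Lambda_{n'}}_t(a(f))\big\|
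\leq e^{\lambda T}\int_{\R^d}\int_{\R^d}\d x\,\d y\,e^{-r_T|x-y|}\,|f(x)|\,\big(\rho_n(y)+\rho_{n'}(y)\big).
\]
The right side tends to $0$ as $n,n'\to\infty$, again by dominated convergence.

The rest is standard. Consider the set of $A\in\A$ for which $\tau^{\Lambda_n}_t(A)$ converges in norm, uniformly for $t$ in compact sets. Since the $\tau^{\Lambda_n}_t$ are isometric $*$-homomorphisms, this set is a closed $*$-subalgebra. It contains $a(f)$ for a dense set of $f$, so it is all of $\A$. Call the limit $\tau_t(A)$. Interlacing two sequences of volumes shows that it does not depend on $(\Lambda_n)$.

By Lemma \ref{lem:eom}, each $\tau_t$ is a $*$-homomorphism from $\A$ to $\A$, and $t\mapsto\tau_t(A)$ is continuous as a locally uniform limit of continuous functions. Moreover,
\[
\big\|\tau^{\Lambda_n}_{t+s}(A)-\tau_t(\tau_s(A))\big\|
\leq\big\|\tau^{\Lambda_n}_s(A)-\tau_s(A)\big\|+\big\|(\tau^{\Lambda_n}_t-\tau_t)(\tau_s(A))\big\|\longrightarrow0 .
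\]
Thus $\tau_{t+s}=\tau_t\circ\tau_s$. As $\tau_0$ is the identity, each $\tau_t$ is an automorphism with inverse $\tau_{-t}$.
\end{proof}

\end{document}
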